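\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Dominant derivatives and friendly measures]{Dominant derivatives, good functions, and friendly measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

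\begin{abstract}
We give a short proof of the theorem that nonsingular nondegenerate maps send absolutely decaying Federer measures to friendly measures. The theorem is due to Kleinbock, Lindenstrauss and Weiss over $\R$, and over $\Q_p$ to Beresnevich, Datta and Ghosh, who used it to settle a conjecture of Kleinbock and Tomanov. Its core is an estimate for $(C,\alpha)$-good functions. We derive this estimate directly from Taylor's formula, over $\R$ and $\Q_p$ at once, by sorting points according to the order of their largest weighted derivative. For $l$-nondegenerate maps the argument also improves the exponent from $\alpha/(2^{l+1}-2)$ to $\alpha/(l(l+1))$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kleinbock and Margulis \cite{KM} proved that almost no point of a nondegenerate submanifold of $\R^n$ is very well multiplicatively approximable. Kleinbock, Lindenstrauss and Weiss \cite{KLW} extended this to the measures that they called \emph{friendly}. They also showed that friendly measures arise as images of absolutely decaying Federer measures under nonsingular nondegenerate maps, so that the theory applies to many fractals lying on manifolds. A version of this pushforward theorem for quasi-decaying measures on $\R^d$ appears in \cite{DFSU}, and related sublevel set estimates for real self-similar measures appear in \cite{BHZ,BY}.

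Kleinbock and Tomanov \cite{KT} developed the corresponding Diophantine theory over $\Q_p$, but left the case of images of self-similar measures open as their Conjecture~FP. The obstacle was the use of the Mean Value Theorem in \cite[Proposition~7.3]{KLW}. Beresnevich, Datta and Ghosh \cite{BDG} proved the $p$-adic pushforward theorem, and with it the conjecture. They retain the plan of \cite{KLW}, which has three stages. A criterion for a function to be good is proved by induction on the order of a derivative, the criterion is verified for polynomials, and it is then transferred to smooth functions by approximation. Over $\Q_p$ the criterion involves a chain of inequalities between infima of difference quotients, and the three stages occupy \cite[\S\S6--10]{BDG}, supported by an appendix of identities.

In this paper we replace all three stages with one elementary lemma, Lemma~\ref{flat}, followed by a single covering argument.

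\section{Main results}\label{results}

Throughout, $\nu$ is a prime $p$ or $\infty$, with $\Q_\infty=\R$, and $U$ is an open subset of $\Q_\nu^d$. The image of a measure $\mu$ under a map $\f$ is written $\f_\star\mu$. The remaining terminology is collected in \S\ref{prelim}. Our goal is the following theorem, which is \cite[Theorem~2.1]{BDG}.

\begin{theorem}\label{main}
Let $\mu$ be an absolutely decaying Federer measure on $U$, and let the $C^{l+1}$ map $\f:U\to\Q_\nu^n$ be nonsingular and $l$-nondegenerate $\mu$-almost everywhere. Then the pushforward of $\mu$ is friendly. Precisely:
\begin{itemize}
\item[(a)] $\mu$-almost every point has a neighbourhood $V$ such that $\f_\star(\mu|_V)$ is friendly;
\item[(b)] if $\f$ maps $\supp\mu$ homeomorphically onto its image, then $\f_\star\mu$ itself is friendly.
\end{itemize}
\end{theorem}

Remark~(1) below explains why the conclusion is spelled out in this way. The Diophantine consequences drawn in \cite[Theorems~2.2 and~2.3]{BDG} need no injectivity.

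\begin{theorem}\label{extremal}
Let $\mu$ be an absolutely decaying Federer measure on $U$. If a smooth map $\f:U\to\Q_\nu^n$ is nonsingular and nondegenerate $\mu$-almost everywhere, then $\f_\star\mu$ is strongly extremal.
\end{theorem}

Conjecture~FP is the case in which $\mu$ is the natural measure on the limit set of an irreducible family of contracting similitudes with the open set condition. For the fact that such measures are absolutely decaying and Federer, which we do not reprove, see \cite[Theorem~2.3]{KLW}, \cite[\S11.6]{KT} and \cite[Proposition~3.2]{BDG}.

\begin{theorem}\label{affine}
Let $\mu\ne0$ be an absolutely decaying Federer measure on $\Q_\nu^d$ and let $\cL\subset\Q_\nu^n$ be an affine subspace. If a smooth map $\f:\Q_\nu^d\to\cL$ is nondegenerate in $\cL$ at $\mu$-almost every point, then $\omega(\f_\star\mu)=\omega(\cL)$.
\end{theorem}

\subsection*{Remarks}
\begin{enumerate}
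\item In \cite{BDG} the conclusion of Theorem~\ref{main} is stated simply for $\f_\star\mu$. The proof there restricts $\f$ to a neighbourhood on which it is bi-Lipschitz, and thus establishes (a). The real theorem is quoted in \cite[\S1.1]{DFSU} for embeddings, as in (b). Some such reading is necessary, because overlapping sheets can destroy the Federer property.

To see this, let $\lambda$ be Haar measure on $\Z_p$ and let $\kappa$ be the law of $\sum_{i\ge0}a_ip^{2i}$, with independent uniform digits $a_i\in\{0,\dots,p-1\}$. Both are Ahlfors regular of positive dimension, which in one variable makes them Federer and absolutely decaying. Place copies of them on two disjoint translates of $\Z_p$ and let $\f$ translate each copy back, so that $\f_\star\mu=\lambda+\kappa$. If $z\in\supp\kappa$ and $x=z+p^{2i+1}$, then $x+p^{2i+2}\Z_p$ has mass $p^{-2i-2}$, whereas $x+p^{2i+1}\Z_p$ has mass at least $p^{-i-1}$. So $\lambda+\kappa$ is not Federer near any point of $\supp\kappa$.

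\item Our proof of Theorem~\ref{main} assumes only the basic properties of $C^k$ functions. Theorems~\ref{extremal} and~\ref{affine} use in addition the two general Diophantine results recalled in \S\ref{dioph}, as they do in \cite{BDG}.
\end{enumerate}

\section{Preliminaries}\label{prelim}

The definitions are those of \cite{KLW,KT,BDG}.

\subsection{Notation}
We write $|\cdot|$ for the absolute value of $\Q_\nu$ and $\|\cdot\|$ for the supremum norm. If $B=B(\by,r)$ is the open ball with centre $\by$ and radius $r$, then $3B=B(\by,3r)$. We put $\|g\|_B=\sup_B|g|$ and $\|g\|_{\mu,B}=\sup_{B\cap\supp\mu}|g|$. Multi-index notation is standard. Both $X\ll Y$ and $X=O(Y)$ mean that $|X|$ is at most a constant times $Y$.

For every $r>0$ there is $s\in\Q_\nu$ with $r\ll|s|<r$. Comparing the points $\by$ and $\by+s\be_i$, we see that
\begin{equation}\label{radius}
r\ll\diam B(\by,r)\qquad\text{and}\qquad r\|\ba\|\ll\sup_{\bx\in B(\by,r)}|\ba\cdot(\bx-\by)|\quad(\ba\in\Q_\nu^d),
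\end{equation}
with constants depending only on $\nu$.

\subsection{$C^k$ functions and nondegeneracy}
Over $\R$ the class $C^k$ is the usual one. Over $\Q_p$, let $\Phi_\beta f$ be the divided difference of $f$ of order $\beta_i$ in the $i$-th variable, for $1\le i\le d$. Then $f$ is $C^k$ if, on every ball in its domain, each $\Phi_\beta f$ with $|\beta|\le k$ has a continuous extension $\bar\Phi_\beta f$ to tuples with repeated nodes. In that case the partial derivatives of order at most $k$ exist, commute and are continuous. Moreover $\partial_\beta f(\by)/\beta!$ is the value of $\bar\Phi_\beta f$ when, for each $i$, all nodes of the $i$-th variable equal $y_i$. See \cite{Sc,KT}.

We use smoothness through Taylor's formula, which is proved in \S\ref{appendix}.

\begin{lemma}\label{taylorlemma}
Let $f:U\to\Q_\nu$ be $C^{l+1}$ and let $W\subset U$ be a closed ball. Then, uniformly for $\bx,\by\in W$ and $|\gamma|\le l$,
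\begin{equation}\label{taylor}
\partial_\gamma f(\bx)=\sum_{|\beta|\le l-|\gamma|}\frac{\partial_{\gamma+\beta}f(\by)}{\beta!}(\bx-\by)^\beta+O\big(\|\bx-\by\|^{l+1-|\gamma|}\big).
\end{equation}
\end{lemma}

A map $\f$ is \emph{nonsingular} at $\bx$ if its derivative at $\bx$ is injective. A map $\f$ into an affine subspace $\cL$ is \emph{$l$-nondegenerate in $\cL$} at $\bx$ if the vectors $\partial_\beta\f(\bx)$ with $1\le|\beta|\le l$ span the linear part of $\cL$. This is an open condition on $\bx$. \emph{Nondegenerate} means $l$-nondegenerate for some $l$, and $\cL$ is not mentioned when it is $\Q_\nu^n$.

\subsection{Good functions and friendly measures}
Let $\mu$ be a locally finite Borel measure on $U$ and let $V\subset U$ be open. In this subsection $B$ ranges over balls centred in $\supp\mu$. The measure is \emph{$D$-Federer on $V$} if $\mu(3B)\le D\mu(B)$ whenever $3B\subset V$. A function $g$ is \emph{absolutely $(C,\alpha)$-good on $V$} if
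\begin{equation}\label{gooddef}
\mu\big(\{\bx\in B:|g(\bx)|<\varepsilon\}\big)\le C\Big(\frac{\varepsilon}{\|g\|_B}\Big)^{\alpha}\mu(B)\qquad\text{for all }B\subset V,\ \varepsilon>0.
\end{equation}
It is \emph{$(C,\alpha)$-good on $V$} if this holds with $\|g\|_{\mu,B}$ in place of $\|g\|_B$, which is a weaker requirement. A zero denominator imposes no condition. If all affine functions are (absolutely) $(C,\alpha)$-good on $V$, then $\mu$ is \emph{(absolutely) $(C,\alpha)$-decaying on $V$}.

We call $\mu$ \emph{Federer}, \emph{decaying} or \emph{absolutely decaying} if almost every point has a neighbourhood of finite measure on which the property holds with some positive constants. It is \emph{nonplanar} if every affine hyperplane is null. It is \emph{friendly} if it is Federer, nonplanar and decaying.

\subsection{Diophantine properties}\label{dioph}
A measure is \emph{strongly extremal} if the set of very well multiplicatively approximable points is null; see \cite[\S11]{KT}. For $\by\in\Q_\nu^n$, let $\omega(\by)$ be the supremum of those $v$ for which $|q_0+\bq\cdot\by|\le\|(q_0,\bq)\|_\infty^{-v}$ has infinitely many integer solutions. The exponent of a measure is the essential supremum of this function, and $\omega(\cL)$ is the exponent of Haar measure on $\cL$. We quote two results.
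\begin{itemize}
\item[(D1)] Friendly measures on $\Q_\nu^n$ are strongly extremal (\cite[Theorem~1.1]{KLW}, \cite[Corollary~11.2]{KT}).
\item[(D2)] Let $\mu\neq0$ be a Federer measure on $\Q_\nu^d$ and let $\f:\Q_\nu^d\to\cL$ be continuous. Suppose that almost every point has a neighbourhood on which, for some $C,\alpha>0$, all linear combinations of $1,f_1,\dots,f_n$ are $(C,\alpha)$-good. Suppose also that $\f(B\cap\supp\mu)$ affinely spans $\cL$ for every open $B$ of positive measure. Then $\omega(\f_\star\mu)=\omega(\cL)$ (\cite[Theorem~0.3]{K}, \cite[Corollary~6.2]{DG}).
\end{itemize}

\section{Proofs of Theorems \ref{main}, \ref{extremal} and \ref{affine}}

All three theorems follow from the next proposition, which is proved in \S\ref{goodsection}.

\begin{proposition}\label{key}
Let $\f:U\to\Q_\nu^n$ be $C^{l+1}$ and $l$-nondegenerate at $\bx_0$, and let $\mu$ be $D$-Federer and absolutely $(C,\alpha)$-decaying on $U$. Then there are a neighbourhood $V$ of $\bx_0$ and $C'>0$ such that all the functions
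\[
g=c_0+\bc\cdot\f\qquad(c_0\in\Q_\nu,\ \bc\in\Q_\nu^n)
\]
are absolutely $(C',\alpha')$-good on $V$, where $\alpha'=\dfrac{\alpha}{l(l+1)}$.
\end{proposition}

This contains \cite[Proposition~4.1]{BDG}, where the exponent is $\alpha/(2^{l+1}-2)$. Indeed $l(l+1)\le2^{l+1}-2$, with strict inequality for $l\ge3$.

\subsection{Proof of Theorem \ref{main} using Proposition \ref{key}}\label{push}
This deduction is that of \cite[Lemma~7.1]{KLW}. We include it for completeness.

Almost every $\bx_0$ lies in $\supp\mu$, is a point where $\f$ is nonsingular, and has a neighbourhood on which Proposition~\ref{key} applies. Fix such a point. By \eqref{taylor}, we have $\f(\bx)-\f(\by)=\f'(\bx_0)(\bx-\by)+o(\|\bx-\by\|)$ as $\bx,\by\to\bx_0$. Hence there are $K\ge1$ and a ball $V$ centred at $\bx_0$ such that
\[
K^{-1}\|\bx-\by\|\le\|\f(\bx)-\f(\by)\|\le K\|\bx-\by\|\qquad(\bx,\by\in V).
\]
Shrink $V$ so that $\mu$ is finite and $D$-Federer on $V$ and the conclusion of Proposition~\ref{key} holds there. Put $\sigma=\f_\star(\mu|_V)$. Let $L$ be any nonconstant affine function on $\Q_\nu^n$, and let $g=L\circ\f$.

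Nondegeneracy gives $\|g\|_V>0$. Letting $\varepsilon\to0$ in \eqref{gooddef} with $B=V$, we get $\sigma(\{L=0\})=0$. Thus $\sigma$ is nonplanar.

Next let $\bx_1\in V$ and $\Omega=B(\f(\bx_1),\rho)$, with $\rho$ small. The set $V\cap\f^{-1}(\Omega)$ lies in $B(\bx_1,K\rho)$, whose closure is a compact subset of $V$. So every point of $\Omega\cap\supp\sigma$ equals $\f(\bz)$ for some $\bz\in B(\bx_1,K\rho)\cap\supp\mu$. Consider a ball $B'=B(\f(\bz),r)\subset\Omega$ about such a point. By \eqref{radius} we have $r\ll\rho$, so $B(\bz,3Kr)\subset V$ if $\rho$ is small enough. A bounded number of applications of the Federer inequality gives
\[
\sigma(3B')\le\mu(B(\bz,3Kr))\ll\mu(B(\bz,r/K))\le\sigma(B').
\]
Furthermore $V\cap\f^{-1}(B')\subset B(\bz,Kr)$, so $\|L\|_{\sigma,B'}\le\|g\|_{B(\bz,Kr)}$ and
\[
\sigma\big(B'\cap\{|L|<\varepsilon\}\big)\le C'\Big(\frac{\varepsilon}{\|g\|_{B(\bz,Kr)}}\Big)^{\alpha'}\mu(B(\bz,Kr))\ll\Big(\frac{\varepsilon}{\|L\|_{\sigma,B'}}\Big)^{\alpha'}\sigma(B').
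\]
The constants are independent of $B'$, $L$ and $\varepsilon$, and constant functions are trivially good. Hence $\sigma$ is Federer and decaying on $\Omega$. The sets $\Omega$ cover $\f(V)$, which proves (a).

Under the hypothesis of (b), take $\bx_1=\bx_0$ and $\rho$ so small that $\f^{-1}(\Omega)\cap\supp\mu\subset V$. Then $\f_\star\mu$ agrees with $\sigma$ on $\Omega$. This holds for almost every $\bx_0$, so $\f_\star\mu$ is Federer and decaying. It is nonplanar because countably many of the balls $V$ cover almost all of $U$. \qed

\subsection{Proof of Theorem \ref{extremal}}
For each $l$, apply Theorem~\ref{main}(a) on the open set where $\f$ is $l$-nondegenerate. We obtain countably many sets $V$, covering almost all of $U$, for which $\f_\star(\mu|_V)$ is friendly. By (D1), the very well multiplicatively approximable points are null for each of these measures, and hence for $\f_\star\mu$. \qed

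\subsection{Proof of Theorem \ref{affine}}
We may assume that $\dim\cL\ge1$. Identify $\cL$ affinely with $\Q_\nu^{\dim\cL}$. Proposition~\ref{key} then gives the first hypothesis of (D2). As in \S\ref{push}, it also shows that the preimage of every hyperplane of $\cL$ is $\mu$-null, which gives the second. \qed

\section{Notes on the proof of Proposition \ref{key}}

Absolute decay controls sets that lie close to a hyperplane in every ball of a given radius. A typical set of this kind is one on which a function is small while its gradient is comparatively large. This observation, and the covering argument that exploits it, come from \cite[Lemma~7.5 and Theorem~7.6]{KLW}; see also \cite[Lemma~6.2]{BDG}.

Those papers look for one derivative of $g$ that is large throughout the ball $B$, and then pass inductively from $g$ to $\partial_ig$. This requires lower bounds for supremum norms in terms of derivatives, which is where the Mean Value Theorem or a substitute is needed. We choose a derivative separately at each point, by maximising a weighted size. With log-concave weights, the winning order dominates every other order of the Taylor expansion at a prescribed scale. This device is modelled on the use of the maximal term and a comparison sequence in Wiman--Valiron theory \cite{H}. The only bound that we then need for $\|g\|_B$ is an upper bound, and Taylor's formula supplies it.

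For example, take $g=x_1x_2$ on the unit ball, with $l=2$. We ask which of $|x_1x_2|$, $\delta^4\|\bx\|$ and $\delta^6$ is largest. Where the first is largest, $|g|\ge\delta^6$. Where the second is largest, $\bx$ is within $\delta^4$ of an axis and at least $\delta^2$ from the origin, so this set is close to a line in each ball of radius $\delta^3$. Where the third is largest, $\|\bx\|\le\delta^2$, so this set is close to a line in each ball of radius $\delta$. In both of the last two cases the relative thickness is $\delta$.

\section{Dominant derivatives and good functions}\label{goodsection}

We now prove Proposition~\ref{key}. Implied constants may depend on $\nu,l,\f,\bx_0,C,\alpha,D$, but never on the function $g$, the ball $B$, the parameter $\delta$ or the points considered.

\subsection{Set-up}
Let $W\subset U$ be a closed ball about $\bx_0$ at every point of which $\f$ is $l$-nondegenerate. By \eqref{radius} we can choose a neighbourhood $V$ of $\bx_0$ so small that every ball $B\subset V$ has radius at most $1$ and satisfies $3B\subset W$.

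Constants are absolutely $(1,\alpha')$-good, and goodness is unchanged by scaling. So we may assume that $g=c_0+\bc\cdot\f$ with $\|\bc\|=1$. Then \eqref{taylor} holds for $g$ on $W$, uniformly in $c_0$ and $\bc$. Put
\[
m_j(\bx)=\max_{|\beta|=j}|\partial_\beta g(\bx)|\quad(0\le j\le l),\qquad m_{l+1}(\bx)=1.
\]
The last of these accounts for the remainder in \eqref{taylor}. The continuous function $\max_{1\le|\beta|\le l}|\bc\cdot\partial_\beta\f(\bx)|$ has no zero on the compact set $\{\|\bc\|=1\}\times W$, so
\begin{equation}\label{nondeg}
\max_{1\le j\le l}m_j(\bx)\gg1\qquad(\bx\in W).
\end{equation}

Fix a ball $B\subset V$ of radius $r$ centred in $\supp\mu$, and fix $0<\delta<1$. Define weights and scales by
\[
w_j=r^j\delta^{j(2l+1-j)}\quad(0\le j\le l+1),\qquad t_k=r\delta^{2(l-k)+1}\quad(1\le k\le l).
\]
The exponent $j(2l+1-j)$ is nondecreasing in this range, with largest value $l(l+1)$. Hence $1=w_0\ge w_1\ge\dots\ge w_{l+1}$, and
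\begin{equation}\label{weights}
w_j\ge\delta^{l(l+1)}r^j,\qquad \frac{w_j}{w_k}=t_k^{\,j-k}\,\delta^{-(j-k)^2}.
\end{equation}
The ball $B$ is the union of the Borel sets
\[
E_k=\Big\{\bx\in B:\ w_km_k(\bx)=\max_{0\le j\le l}w_jm_j(\bx)\Big\}\qquad(0\le k\le l).
\]

\subsection{The main lemma}
The function $g$ is large on $E_0$, and each of the other sets is nearly flat at its own scale.

\begin{lemma}\label{flat}
\begin{itemize}
\item[(i)] If $\bx\in E_0$, then $|g(\bx)|\gg\delta^{l(l+1)}\|g\|_B$.
\item[(ii)] If $1\le k\le l$ and $\by\in E_k$, then there is a nonzero $\ba\in\Q_\nu^d$ such that
\[
|\ba\cdot(\bx-\by)|\ll\delta\,t_k\|\ba\|\qquad\text{for all }\bx\in E_k\cap B(\by,t_k).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $0\le k\le l$ we have
\begin{equation}\label{max}
w_jm_j(\bx)\ll w_km_k(\bx)\qquad(\bx\in E_k,\ 0\le j\le l+1).
\end{equation}
For $j\le l$ this is the definition of $E_k$. For $j=l+1$ it follows from \eqref{nondeg}, because $w_{l+1}$ is the smallest weight. In particular $m_k>0$ on $E_k$.

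(i) Expand $g$ about $\bx$ by \eqref{taylor}, then use \eqref{weights} and \eqref{max}:
\[
\|g\|_B\ll\sum_{j=0}^{l+1}r^jm_j(\bx)\le\delta^{-l(l+1)}\sum_{j=0}^{l+1}w_jm_j(\bx)\ll\delta^{-l(l+1)}|g(\bx)|.
\]

(ii) Write $t=t_k$. By \eqref{weights} and \eqref{max},
\begin{equation}\label{dominant}
t^{j-k}m_j(\bz)\ll\delta\,m_k(\bz)\qquad(\bz\in E_k,\ 0\le j\le l+1,\ j\ne k).
\end{equation}
Choose $h=\partial_\gamma g$, with $|\gamma|=k-1$, so that the gradient $\ba=\nabla h(\by)$ has norm $m_k(\by)$. Let $\bx\in E_k\cap B(\by,t)$. Expanding the derivatives of order $k$ about $\by$ and using \eqref{dominant} at $\by$, we get
\[
m_k(\bx)\ll\sum_{j=k}^{l+1}t^{j-k}m_j(\by)\ll m_k(\by)=\|\ba\|.
\]
Therefore \eqref{dominant} with $j=k-1$, applied at both $\bx$ and $\by$, gives
\[
|h(\bx)|+|h(\by)|\le m_{k-1}(\bx)+m_{k-1}(\by)\ll\delta t\|\ba\|.
\]
Finally, expanding $h$ about $\by$ and using \eqref{dominant} once more,
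\[
|h(\bx)-h(\by)-\ba\cdot(\bx-\by)|\ll\sum_{j=k+1}^{l+1}t^{j-k+1}m_j(\by)\ll\delta t\|\ba\|.
\]
The last two estimates prove (ii).
\end{proof}

\subsection{Completing the proof of Proposition \ref{key}}
Let $1\le k\le l$ and $\by\in E_k\cap\supp\mu$. Since $t_k\le r$, we have $B(\by,t_k)\subset3B\subset U$. By Lemma~\ref{flat}(ii) and \eqref{radius}, the nonzero affine function $A(\bx)=\ba\cdot(\bx-\by)$ satisfies $|A|\ll\delta\|A\|_{B(\by,t_k)}$ on $E_k\cap B(\by,t_k)$. Absolute decay gives
\[
\mu\big(E_k\cap B(\by,t_k)\big)\ll\delta^\alpha\mu\big(B(\by,t_k)\big).
\]
Let $\by$ run through a maximal subset of $E_k\cap\supp\mu$ whose points are at least $t_k$ apart. The balls $B(\by,t_k)$ cover $E_k\cap\supp\mu$. They are disjoint if $\nu=p$, and have multiplicity at most $2^d$ if $\nu=\infty$. Summing over them,
\[
\mu(E_k)\ll\delta^\alpha\mu(3B)\ll\delta^\alpha\mu(B).
\]
By Lemma~\ref{flat}(i) there is a constant $\eta>0$ such that
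\[
\mu\big(\{\bx\in B:|g(\bx)|<\eta\,\delta^{l(l+1)}\|g\|_B\}\big)\le\sum_{k=1}^l\mu(E_k)\ll\delta^\alpha\mu(B).
\]
For $\delta\ge1$ the left side is trivially at most $\delta^\alpha\mu(B)$. Also $\|g\|_B>0$ by \eqref{nondeg}. Given $\varepsilon>0$, we may therefore define $\delta$ by $\varepsilon=\eta\,\delta^{l(l+1)}\|g\|_B$, and we obtain \eqref{gooddef} with exponent $\alpha/(l(l+1))$. \qed

\section{Appendix: Taylor's formula}\label{appendix}

\begin{proof}[Proof of Lemma \ref{taylorlemma}]
Over $\R$ this is the classical formula applied to $\partial_\gamma f$. Let $\nu=p$, and put $P_\by(\bx)=\sum_{|\beta|\le l}\partial_\beta f(\by)(\bx-\by)^\beta/\beta!$.

For a $C^{q+1}$ function $\phi$ of one variable, the recursion defining divided differences gives Newton's formula
\[
\phi(x)=\sum_{j=0}^{q}\bar\Phi_j\phi(y,\dots,y)\,(x-y)^j+\bar\Phi_{q+1}\phi(x,y,\dots,y)\,(x-y)^{q+1}.
\]
Apply it to $f$ in the first variable with $q=l$. For each $\beta_1\le l$, apply it to the coefficient of $(x_1-y_1)^{\beta_1}$ in the second variable with $q=l-\beta_1$. Continue through all $d$ variables, leaving the remainders unexpanded. The main terms add up to $P_\by(\bx)$. Each remainder is $(\bx-\by)^\beta$ times a value of $\bar\Phi_\beta f$, for some $\beta$ with $|\beta|=l+1$. These values are bounded, since $\bar\Phi_\beta f$ is continuous and $W$ is a product of compact discs. Hence
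\begin{equation}\label{zero}
f(\bx)=P_\by(\bx)+O(\|\bx-\by\|^{l+1})\qquad(\bx,\by\in W).
\end{equation}
This is the case $\gamma=0$. (The remainders are written out in \cite[Proposition~11.1]{BDG}, but their form does not matter here.)

The other cases follow by the standard comparison of two Taylor polynomials. Let $\bx\ne\by$, and choose $s\in\Q_p$ with $|s|=\|\bx-\by\|$. For $\bu\in\Z_p^d$, the point $\bx+s\bu$ lies in $W$ and is within $|s|$ of both $\bx$ and $\by$. By \eqref{zero}, the polynomial $\bu\mapsto(P_\bx-P_\by)(\bx+s\bu)$ is $O(|s|^{l+1})$ on $\Z_p^d$. All norms on the space of polynomials of degree at most $l$ are equivalent, so its coefficients are $O(|s|^{l+1})$ too. The coefficient of $\bu^\gamma$ is
\[
\frac{s^{|\gamma|}}{\gamma!}\big(\partial_\gamma f(\bx)-\partial_\gamma P_\by(\bx)\big),
\]
and $\partial_\gamma P_\by(\bx)$ is the sum in \eqref{taylor}. This proves the lemma.
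\end{proof}

\end{document}
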